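\documentclass[10pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

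\begin{document}

\title[Homomorphisms of Mordell--Weil groups]
{Homomorphisms of Mordell--Weil groups over large algebraic fields
and indecomposable multiplicative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study abstract homomorphisms between the Mordell--Weil groups of
semiabelian varieties over the fixed field of $e\ge2$ random elements of the
absolute Galois group of an infinite finitely generated field.
We prove that, with probability one, every such homomorphism is algebraic up
to torsion and a non-zero integer factor.
Hence the abstract Mordell--Weil group determines the variety up to isogeny.
The case of the multiplicative group gives infinite fields whose
multiplicative groups are indecomposable.
This disproves a conjecture of Chebolu and Lockridge.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns the group homomorphisms between Mordell--Weil groups of
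semiabelian varieties over infinite algebraic extensions of finitely generated
fields.
The simplest of these groups is the multiplicative group, and
Fuchs~\cite{Fuchs} asked which abelian groups are multiplicative groups of
fields.
In~2014, Chebolu and Lockridge~\cite{CL} took up the case of indecomposable
groups.
They determined the finite fields with indecomposable multiplicative group,
and showed that an infinite field with this property has characteristic two
and contains no root of unity other than~$1$.
They expected that no such field exists:

\begin{conjecture}[Chebolu--Lockridge]\label{conj}
The multiplicative group of an infinite field is decomposable.
\end{conjecture}

The realization theorem of May~\cite{May} does not decide this, because it
produces a prescribed group only up to a free direct summand.
We disprove the conjecture, as a consequence of a rigidity theorem that holds
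for all semiabelian varieties and in all characteristics.
We use the following terminology.

\begin{definition}
\begin{enumerate}[(i)]
\item An abelian group $M\neq0$ is \textit{indecomposable} if it is not the
direct sum of two non-zero subgroups.
We write $M_\tf=M/M_\tor$ for the quotient of $M$ by its torsion subgroup.
\item Let $K$ be a field with absolute Galois group $G_K=\Gal(\Ks/K)$.
For $\sigma=(\sigma_1,\dots,\sigma_e)\in G_K^e$, the subfield of $\Ks$ fixed
by all the $\sigma_i$ is denoted by $\Ks(\sigma)$.
A statement holds for \textit{almost all} $\sigma$ if its exceptions form a
null set for the Haar probability measure on $G_K^e$.
\end{enumerate}
\end{definition}

Let $K$ be an infinite field that is finitely generated over its prime field.
For almost all $\sigma\in G_K^e$, the following facts on $F=\Ks(\sigma)$ are
known:
\begin{itemize}
\item $A(F)$ has infinite rank for every non-zero abelian variety $A$ over
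$F$ (Frey--Jarden~\cite[Theorem~9.1]{FreyJ});
\item in characteristic zero, $A(F)$ has no non-zero divisible element if $A$
is an abelian variety and $e\ge2$ (Jarden--Petersen~\cite[Theorem~1.3]{JP}),
or if $A=\Gm$ (Asayama--Taguchi~\cite{AT}); see also~\cite{Asayama}.
\end{itemize}
These properties do not tell us whether $A(F)$ decomposes, nor how it depends
on $A$.
Our first result answers the former question for $\Gm$.

\begin{theorem}[$=$~Theorem~\ref{thm-Gm}]\label{intro-Gm}
Let $K$ be an infinite finitely generated field and $e\ge2$.
\begin{enumerate}[\upshape(1)]
\item For almost all $\sigma\in G_K^e$, the endomorphism ring of
$(\Ks(\sigma)^\times)_\tf$ is $\Z$.
\item If $K=\F_2(t)$, then the set of $\sigma\in G_K^e$ for which
$\Ks(\sigma)^\times$ is indecomposable has measure $1/\zeta(e)$, where
$\zeta$ is the Riemann zeta function.
\end{enumerate}
In particular, Conjecture~\textup{\ref{conj}} is false.
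\end{theorem}

Thus two random automorphisms over $\F_2(t)$ give a counterexample with
probability $6/\pi^2$.
The rigidity theorem behind this is the following:

\begin{theorem}[$=$~Theorem~\ref{thm-main}]\label{intro-main}
Let $K$ be an infinite finitely generated field and $e\ge2$.
For almost all $\sigma\in G_K^e$, the field $F=\Ks(\sigma)$ has the following
property: for all semiabelian varieties $A$ and $B$ over $F$, the natural map
\[
\Hom_F(A,B)\otimes\Q\longrightarrow
\Hom\bigl(A(F)_\tf,B(F)_\tf\bigr)\otimes\Q
\]
is bijective.
\end{theorem}

The right-hand side involves all homomorphisms of abstract groups.
The closest earlier result known to us is due to Khare and Prasad~\cite{KP}.
They prove algebraicity for homomorphisms of Mordell--Weil groups of simple
abelian varieties over number fields, assuming compatibility with reduction
modulo primes.
Theorem~\ref{intro-main} has no hypothesis of this kind.

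\begin{corollary}[$=$~Corollary~\ref{cor-main}]\label{intro-cor}
Let $K$ and $e$ be as above.
For almost all $\sigma\in G_K^e$ and all semiabelian varieties $A$ and $B$
over $F=\Ks(\sigma)$, the following hold.
\begin{enumerate}[\upshape(1)]
\item If $A(F)_\tf\cong B(F)_\tf$, then $A$ and $B$ are isogenous over $F$.
\item If $A$ is non-zero and is not isogenous to a product of two non-zero
semiabelian varieties, then $A(F)_\tf$ is indecomposable of infinite rank.
\end{enumerate}
\end{corollary}

\begin{remark}
Two neighboring classes of fields behave differently.
Let $K$ have characteristic zero and let $A\neq0$.
If $e=1$, then $A(F)_\tf$ is almost surely a $\Q$-vector space of countably
infinite dimension (Proposition~\ref{prop-e1}).
If $e\ge2$ and $F$ is replaced by its largest subfield that is Galois over
$K$, then the Mordell--Weil group modulo torsion is almost surely free of
countably infinite rank~\cite{AT}.
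In both cases the group does not depend on~$A$.
\end{remark}

The proof uses one auxiliary prime $\ell$.
Evaluating Kummer cocycles at $\sigma_1,\dots,\sigma_e$ embeds $A(F)_\tf$ in
a finite-dimensional $\Ql$-vector space, and every group homomorphism respects
the $\Ql$-linear relations in this space.
For random $\sigma$, the images of the points are in general position, and
this leaves room only for algebraic homomorphisms.
The use of $\ell$-adic embeddings and generic $\ell$-adic numbers to restrict
endomorphisms goes back to Baer~\cite{Baer} and Corner~\cite{Corner}.
We combine it with the Kummer theory of Bashmakov and Ribet~\cite{Ribet},
with the method of Frey and Jarden~\cite{FreyJ} for producing points, and with
an argument of Flanders~\cite{Flanders} on linear spaces of matrices of
bounded rank.
The proof exhibits no explicit~$\sigma$.

Section~\ref{sec-known} collects the known results that we need.
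In Section~\ref{sec-general}, we single out three properties that hold for
almost all $\sigma$.
From them we deduce Theorem~\ref{intro-main} in Section~\ref{sec-main}.
Section~\ref{sec-Gm} treats multiplicative groups and the case $e=1$.

\section{Known results on Tate modules and Kummer maps}\label{sec-known}

From now on, $K$ is an infinite finitely generated field, $\ell$ is a prime
different from its characteristic, and $L$ denotes a finite extension of $K$
in $\Ks$.

Let $A$ be a semiabelian variety over $L$.
We write $T(A)$ for its $\ell$-adic Tate module, put $V(A)=T(A)\otimes\Q$, and
let $N_A$ be the kernel of the action $\rho_A\colon G_L\to\Aut T(A)$.
For $P\in A(L)$, choose points $P_n\in A(\Ks)$ with $P_0=P$ and
$\ell P_{n+1}=P_n$.
They define the continuous \textit{Kummer cocycle}
\[
\kappa_P\colon G_L\longrightarrow T(A),\qquad
\kappa_P(\tau)=(\tau P_n-P_n)_n.
\]
Its class is independent of the choices, additive in $P$, and functorial in
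$A$.
Its restriction to $N_A$ is a homomorphism, independent of the choices, and
$\kappa_P(\tau\nu\tau^{-1})=\tau\kappa_P(\nu)$ for $\tau\in G_L$ and
$\nu\in N_A$.
Hence
\[
E(P)=\text{the $\Ql$-span of }\kappa_P(N_A)
\]
is a $G_L$-stable subspace of $V(A)$.
It does not change when $L$ is replaced by a finite extension.
Since $N_{A^r}=N_A$, for a tuple $x=(x_1,\dots,x_r)\in A(L)^r$ the $j$-th
projection maps $E(x)\subset V(A)^r$ onto $E(x_j)$.

\begin{theorem}\label{known}
\begin{enumerate}[\upshape(1)]
\item \textup{(N\'eron, Roquette; see~\cite[Chapters~2 and~6]{Lang})}
The group of $L$-points of an abelian variety is finitely generated.
So is the unit group of an integral domain of finite type over $\Z$.
\item \textup{(Faltings~\cite{Faltings}; Zarhin and Mori, see~\cite{Zarhin})}
For abelian varieties $A$ and $B$ over $L$, the $G_L$-module $V(A)$ is
semisimple, and $\Hom_L(A,B)\otimes\Ql=\Hom_{G_L}(V(A),V(B))$.
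\item \textup{(Jacobson--Jarden~\cite[Main Theorem~(a)]{JJ})}
For almost all $\tau\in G_K$ and every abelian variety $A$ over $\Ks(\tau)$,
the group $A(\Ks(\tau))[\ell^\infty]$ is finite.
\item \textup{(Lazard~\cite[V.2.4.10]{Lazard})}
Let $\mathcal G$ be a compact $\ell$-adic Lie group with Lie algebra $\g$,
acting continuously on a finite-dimensional $\Ql$-vector space $V$.
Then the continuous cohomology group $H^1(\mathcal G,V)$ embeds in
$H^1(\g,V)$.
\item \textup{(Hochschild--Serre~\cite[Theorem~10]{HS})}
If $\g$ is a reductive Lie algebra over $\Ql$ and $V$ is a finite-dimensional
semisimple $\g$-module with $V^\g=0$, then $H^1(\g,V)=0$.
\item \textup{(Hilbert irreducibility; see~\cite[Chapters~12 and~13]{FriedJ})}
Let $Y$ be a dense open subset of an affine space over $L$, and $X\to Y$ a
finite \'etale morphism with $X$ geometrically irreducible.
For every finite separable extension $M/L$, there is $t\in Y(L)$ whose fiber
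is irreducible over $M$.
\end{enumerate}
\end{theorem}

The next two statements are also known.
We include proofs, since we need them for semiabelian varieties in every
characteristic.
For the first, compare~\cite{Serre, Ribet}.

\begin{lemma}\label{lem-Kummer}
Let $B$ be a semiabelian variety over $L$.
\begin{enumerate}[\upshape(1)]
\item The Kummer map $B(L)\otimes\Ql\to H^1(G_L,V(B))$ is injective.
\item Let $C$ be a semiabelian variety over $L$ with $N_C\subset N_B$, and
$\g$ the Lie algebra of $\rho_C(G_L)$.
Then the kernel of the map
\[
B(L)\otimes\Ql\longrightarrow\Hom(N_C,V(B)),\qquad
P\longmapsto\kappa_P|_{N_C},
\]
has dimension at most $\dim H^1(\g,V(B))$.
This bound does not change when $L$ is replaced by a finite extension.
\item If $B$ is an abelian variety or a torus, then $E(P)\neq0$ for every
$P\in B(L)$ of infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that every subgroup of finite rank of $B(L)$ is finitely
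generated.
A subgroup of finite rank of $L^\times$ lies in the unit group of a normal
subring of finite type over $\Z$ with fraction field $L$.
So Theorem~\ref{known}~(1) gives the claim for $\Gm$ and for abelian
varieties.
It follows for tori by passing to a splitting field, and then for all $B$.

Any finite subset of $B(L)$ therefore lies in a finitely generated subgroup
$\Gamma$ with $B(L)/\Gamma$ torsion-free.
The maps
\[
\Gamma/\ell^n\Gamma\longrightarrow B(L)/\ell^nB(L)\longrightarrow
H^1(G_L,B[\ell^n])
\]
are injective for all $n$.
Hence $\Gamma\otimes\Zl\to H^1(G_L,T(B))$ is injective, and (1) follows.

(2) By (1) and the inflation--restriction sequence, the kernel embeds in
$H^1(\rho_C(G_L),V(B))$.
Now apply Theorem~\ref{known}~(4).
Open subgroups have the same Lie algebra, which gives the last assertion.

(3) Take $C=B$ in (2).
The faithful $\g$-module $V(B)$ is semisimple: for an abelian variety this
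follows from Theorem~\ref{known}~(2), and for a torus $\g$ acts by scalars.
Thus $\g$ is reductive.
Also $V(B)^\g=0$, because $B$ has finitely many torsion points over each
finite extension of $L$.
By Theorem~\ref{known}~(5), the kernel in (2) is zero.
\end{proof}

\begin{proposition}[cf.\ Jannsen~\cite{Jannsen}]\label{prop-Tate}
For semiabelian varieties $A$ and $B$ over $L$, the map
$\Hom_L(A,B)\otimes\Ql\to\Hom_{G_L}(V(A),V(B))$ is surjective.
\end{proposition}

\begin{proof}
By averaging over a finite Galois extension, we may assume that the toric
parts of $A$ and $B$ are split.
Let $X_A$ be the character group of the toric part of $A$, and $\bar A$ the
abelian quotient.
The extension $A$ is classified by a homomorphism
$q_A\colon X_A\to\bar A^\vee(L)$.
Moreover, $\Hom_L(A,B)$ is the group of pairs
$(\alpha,\beta)\in\Hom(X_B,X_A)\times\Hom_L(\bar A,\bar B)$ such that
\begin{equation}\label{eq-compatible}
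q_A\circ\alpha=\beta^\vee\circ q_B
\end{equation}
(see~\cite[Section~10.2]{Deligne}).

The Weil pairing gives
$\Hom_{G_L}(V(\bar A),\Ql(1))=V(\bar A^\vee)^{G_L}=0$.
By the same argument and semisimplicity, $\Hom_{G_L}(\Ql(1),V(\bar B))=0$.
Hence a $G_L$-linear map $f\colon V(A)\to V(B)$ respects the toric parts, and
it is determined by the maps that it induces on the toric parts and on the
abelian quotients.
By Theorem~\ref{known}~(2), these maps form a pair $(\alpha,\beta)$ with
coefficients in $\Ql$.
The class of the extension $V(A)$ in $\Hom(X_A,H^1(G_L,V(\bar A^\vee)))$ is,
up to a universal sign, the Kummer image of $q_A$, and likewise for $B$.
So the existence of $f$ and Lemma~\ref{lem-Kummer}~(1) imply
\eqref{eq-compatible} in $\Hom(X_B,\bar A^\vee(L))\otimes\Ql$.
Since $\Ql$ is flat over $\Z$, the pair $(\alpha,\beta)$ belongs to
$\Hom_L(A,B)\otimes\Ql$.
\end{proof}

\section{Kummer maps for general automorphisms}\label{sec-general}

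Let $e\ge1$, $\sigma\in G_K^e$, and $F=\Ks(\sigma)$.
For a $G_F$-module $M$, put
\[
H_\sigma(M)=M^e\big/
\bigl\{\bigl((\sigma_1-1)m,\dots,(\sigma_e-1)m\bigr)\mid m\in M\bigr\}.
\]
A semiabelian variety $A$ over $F$ and any finitely many of its $F$-points are
defined over some $L\subset F$, and then $\sigma\in G_L^e$.
Sending $P$ to the class of $(\kappa_P(\sigma_1),\dots,\kappa_P(\sigma_e))$
defines homomorphisms
\[
\delta_0\colon A(F)\longrightarrow H_\sigma(T(A)),\qquad
\delta\colon A(F)\longrightarrow H_\sigma(V(A))=H_\sigma(T(A))\otimes\Q,
\]
which are functorial in $A$.
For a tuple $w=(w_1,\dots,w_r)$ of elements of a $\Ql$-vector space, we write
$\rk(w)$ for the dimension of their span.

\begin{definition}\label{def-general}
We call $\sigma$ \textit{$\ell$-general} if the following conditions hold for
all semiabelian varieties $A$ and $C$ over $F$.
\begin{itemize}
\item[(G1)] The operator $\sigma_1-1$ is invertible on $V(A)$.
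\item[(G2)] Let $r\ge1$ and $x\in C(F)^r$.
For every $w$ in the image of $E(x)^e$ in
$H_\sigma(V(C^r))=H_\sigma(V(C))^r$, we have
$\rk(\delta(x)+w)\le\rk(\delta(x))$.
\item[(G3)] For every $x\in C(F)$, there is $R\in A(F)$ such that the subspace
$E((R,x))$ of $V(A)\oplus V(C)$ contains $V(A)\oplus0$.
\end{itemize}
\end{definition}

Condition (G2) says that the Kummer classes of given points are in general
position.
Condition (G3) supplies new points that are independent of given ones.

\begin{proposition}\label{prop-general}
Almost all $\sigma\in G_K^e$ are $\ell$-general.
\end{proposition}

\begin{proof}
It is enough to check (G1) for abelian varieties and for tori.
For abelian varieties, it follows from Theorem~\ref{known}~(3).
The $\ell$-adic cyclotomic character $\chi$ of $G_K$ has infinite image, so
$\chi(\sigma_1)$ has infinite order for almost all $\sigma$.
On the Tate module of a torus, some power $\sigma_1^n$ with $n\ge1$ acts as
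the scalar $\chi(\sigma_1)^n$.
This proves (G1).

There are only countably many choices of $L$, of semiabelian varieties over
$L$, and of tuples of $L$-points.
For (G2) and (G3), we may therefore fix such data and prove the condition for
almost all $\sigma\in G_L^e$.

We first treat (G2).
Fix the cocycles $\kappa_{x_j}$.
For $\sigma\in G_L^e$ and $w=(w_{ij})\in E(x)^e$, where $1\le i\le e$ and
$1\le j\le r$, consider the linear map
\begin{gather*}
\Phi(\sigma,w)\colon V(C)\oplus\Ql^r\longrightarrow V(C)^e,\\
(v,a)\longmapsto
\Bigl((\sigma_i-1)v+\sum_ja_j\bigl(\kappa_{x_j}(\sigma_i)+w_{ij}\bigr)\Bigr)_i.
\end{gather*}
Its rank exceeds $\rk(\delta(x)+w)$ by a number independent of $w$.
So (G2) fails exactly on the set
\[
Z=\bigl\{\sigma\in G_L^e\bigm|
\operatorname{rank}\Phi(\sigma,0)<\max_w\operatorname{rank}\Phi(\sigma,w)\bigr\}.
\]
Both sides of the inequality are lower semicontinuous in $\sigma$, so $Z$ is a
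Borel set.
For $\nu\in N_C^e$, the cocycle relation gives
\[
\Phi(\nu\sigma,w)=\Phi(\sigma,w+\kappa_x(\nu)).
\]
Thus, for fixed $\sigma$, we have $\nu\sigma\in Z$ if and only if
$\kappa_x(\nu)$ lies in the proper Zariski closed subset of $E(x)^e$ on which
$\Phi(\sigma,\cdot)$ does not have its maximal rank.
The homomorphism $\kappa_x$ carries the Haar measure of $N_C^e$ to that of a
$\Zl$-lattice in $E(x)^e$, and a proper Zariski closed subset meets a lattice
in a null set.
Hence $\{\nu\in N_C^e\mid\nu\sigma\in Z\}$ is null for every $\sigma$.
By translation invariance and Fubini's theorem, $Z$ is null.

We now treat (G3), for which we may assume $\dim A>0$.
Let $L_\infty$ be the fixed field of the kernel of $\kappa_x$ on
$N_{A\times C}$.
It is Galois over $L$, and its Galois group is a closed subgroup of
$T(C)\rtimes(\Aut T(A)\times\Aut T(C))$.
So $\Gal(L_\infty/L)$ and its open subgroups are compact $\ell$-adic Lie
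groups, and in particular they are topologically finitely
generated~\cite{DDMS}.

Choose a dense open subset $A^\circ$ of $A$ with a finite \'etale morphism
$\pi\colon A^\circ\to Y$ onto an open subset of an affine space, and let $n$
be its degree.
Then $X=[\ell]^{-1}(A^\circ)$ is geometrically irreducible, and
$\pi\circ[\ell]\colon X\to Y$ is finite \'etale, say of degree $d$.
We claim that, for every finite separable $M/L$, some $t\in Y(L)$ has a fiber
$X_t$ that is irreducible over $ML_\infty$.
Indeed, the compositum $M'$ of the Galois subextensions of $ML_\infty/M$ of
degree at most $d!$ is finite over $M$.
By Theorem~\ref{known}~(6), we can choose $t$ with $X_t$ irreducible over
$M'$.
The splitting field $S$ of $X_t$ over $M$ has degree at most $d!$, so
$S\cap ML_\infty=S\cap M'$.
Thus $G_{ML_\infty}$ and $G_{M'}$ induce the same permutation group on the
fiber, which proves the claim.

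Apply the claim successively with $M=L(R_1,\dots,R_{k-1})$ to obtain $t_k$,
and choose $R_k\in\pi^{-1}(t_k)$.
The fields $L(R_k)$ have degree $n$ and are linearly disjoint over $L$.
Hence the events ``$\sigma$ fixes $R_k$'' in $G_L^e$ are independent, and each
has probability $n^{-e}$.
Almost surely, therefore, some $R=R_k$ belongs to $A(F)$.
The group $N=G_{L_\infty(R)}$ acts transitively on $[\ell]^{-1}(R)$.
So the closed subgroup $\kappa_R(N)$ of $T(A)$ maps onto $A[\ell]$, and it
equals $T(A)$ by Nakayama's lemma.
Since $N\subset N_{A\times C}$ and $\kappa_x(N)=0$, condition (G3) follows.
\end{proof}

In the rest of this section, $\sigma$ is $\ell$-general.
By (G1), for every $G_F$-stable subspace $D$ of $V(A)$, the map
$(v_2,\dots,v_e)\mapsto(0,v_2,\dots,v_e)$ induces an isomorphism
$D^{e-1}\to H_\sigma(D)$, functorial in $D$.
We use it as an identification.
Then $\delta$ is a homomorphism
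\[
\delta\colon A(F)\longrightarrow V(A)^{e-1},
\]
and the element $w$ in (G2) runs through $E(x)^{e-1}$.

\begin{lemma}\label{lem-continuity}
Let $A$ and $B$ be semiabelian varieties over $F$.
\begin{enumerate}[\upshape(1)]
\item If $P\in A(F)$ and $\delta_0(P)\in\ell^nH_\sigma(T(A))$, then
$P\in\ell^nA(F)$.
\item Let $\varphi\colon A(F)_\tf\to B(F)_\tf$ be a homomorphism that maps the
class of $P_j\in A(F)$ to the class of $Q_j\in B(F)$ for $1\le j\le r$.
If $a_j\in\Ql$ and $\sum a_j\delta(P_j)=0$, then $\sum a_j\delta(Q_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $H_\sigma(T(A))/\ell^n=H_\sigma(A[\ell^n])$.
If $\ell^nP'=P$, then the image of $\delta_0(P)$ in this group is the class of
$(\sigma_iP'-P')_i$.
As this class vanishes, there is $m\in A[\ell^n]$ such that every $\sigma_i$
fixes $P'-m$.
Then $P'-m\in A(F)$ and $\ell^n(P'-m)=P$.

(2) After multiplying by a power of $\ell$, we may assume that $a_j\in\Zl$ and
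$\sum a_j\delta_0(P_j)=0$.
Choose integers $b_j\equiv a_j\pmod{\ell^n}$.
By (1), we have $\sum b_jP_j\in\ell^nA(F)$, and hence
$\sum b_jQ_j\in\ell^nB(F)+B(F)_\tor$.
So $\sum a_j\delta(Q_j)$ lies in $\ell^n$ times the image of $H_\sigma(T(B))$.
This image is a lattice and $n$ is arbitrary, so the sum is zero.
\end{proof}

The following lemma contains forms of the results on ranks and divisible
points quoted in Section~\ref{sec-intro}.

\begin{lemma}\label{lem-injective}
Let $A$ and $B$ be semiabelian varieties over $F$.
\begin{enumerate}[\upshape(1)]
\item If $\psi\in\Hom_F(A,B)$ is non-zero, then $\psi(A(F))$ has infinite
rank.
\item If $e\ge2$, then the kernel of $\delta$ on $B(F)$ is $B(F)_\tor$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\psi(A(F))$ lies, modulo torsion, in the rational span of
$Q_1,\dots,Q_r\in B(F)$, where $r\ge1$.
Apply (G3) to $x=(Q_1,\dots,Q_r)$ to obtain $R\in A(F)$.
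There is a relation $n\psi(R)=\sum n_jQ_j$ with $n\neq0$.
Every $(v,v_1,\dots,v_r)\in E((R,x))$ then satisfies
$n\psi(v)=\sum n_jv_j$.
Since $E((R,x))$ contains $V(A)\oplus0$, the map $\psi$ vanishes on $V(A)$.
Hence $\psi=0$.

(2) Let $P\in B(F)$ have infinite order.
If $B$ is an abelian variety or a torus, then $E(P)^{e-1}\neq0$ by
Lemma~\ref{lem-Kummer}~(3), and (G2) with $r=1$ gives $\delta(P)\neq0$.
In general, if the image of $P$ in the abelian quotient has infinite order,
then $\delta(P)\neq0$ by functoriality.
Otherwise a non-zero multiple of $P$ lies in the toric part $B'$.
We conclude from the case of tori and the injectivity of
$V(B')^{e-1}\to V(B)^{e-1}$.
\end{proof}

\section{Proof of Theorem~\ref{intro-main}}\label{sec-main}

By Proposition~\ref{prop-general}, it suffices to treat $\ell$-general
$\sigma$ for one prime $\ell$.

\begin{theorem}\label{thm-main}
Let $e\ge2$, let $\sigma\in G_K^e$ be $\ell$-general, and put $F=\Ks(\sigma)$.
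For all semiabelian varieties $A$ and $B$ over $F$, the natural map
\[
\Hom_F(A,B)\otimes\Q\longrightarrow
\Hom\bigl(A(F)_\tf,B(F)_\tf\bigr)\otimes\Q
\]
is bijective.
\end{theorem}

\begin{proof}
The map is injective by Lemma~\ref{lem-injective}~(1).
To prove surjectivity, assume $A\neq0$ and let
$\varphi\colon A(F)_\tf\to B(F)_\tf$ be a homomorphism.
Put $C=A\times B$, and let $\Gamma\subset C(F)$ be the inverse image of the
graph of $\varphi$.
It projects onto $A(F)$.
Set
\[
U=V(A)^{e-1},\qquad U'=V(B)^{e-1},\qquad u=\dim U.
\]
We attach to $\varphi$ the two subspaces
\[
E=\sum_{x\in\Gamma}E(x)\subset V(A)\oplus V(B),\qquad
\Lambda=\sum_{x\in\Gamma}\Ql\,\delta(x)\subset U\oplus U'.
\]
By Lemma~\ref{lem-continuity}~(2), the projection $\Lambda\to U$ is injective.
In particular,
\begin{equation}\label{eq-rank}
\dim\Lambda\le u.
\end{equation}

\smallskip
\textit{Step 1. The space $E$ is the graph of a linear map
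$f\colon V(A)\to V(B)$, and $\Lambda\subset E^{e-1}$.}

Choose $x_1,\dots,x_m\in\Gamma$, with $m\ge1$, such that $E=\sum_jE(x_j)$ and
the $\delta(x_j)$ span $\Lambda$.
Apply (G3) to the variety $A^u$ and the point $x=(x_1,\dots,x_m)$ of $C^m$.
We obtain $R=(R_1,\dots,R_u)\in A(F)^u$ such that $E((R,x))$ contains
$V(A)^u\oplus0$.
Choose $y_i\in\Gamma$ above $R_i$, and put
\[
z=(y_1,\dots,y_u,x_1,\dots,x_m)\in\Gamma^{u+m},\qquad
W=E(z)^{e-1}\subset(U\oplus U')^{u+m}.
\]
The varieties $C^{u+m}$ and $A^u\times C^m$ have the same group $N_C$, so
$E(z)$ projects onto $E((R,x))$.
This has two consequences.
First, $E(y_1)$, and hence $E$, projects onto $V(A)$.
Second, $W$ contains an element
\[
b=(b_1,\dots,b_u,0,\dots,0)
\]
such that $b_1,\dots,b_u$ project to a basis of $U$.
Let $\Sigma\subset U\oplus U'$ be the span of the $b_i$.
It has dimension $u$.

By \eqref{eq-rank}, we have $\rk(\delta(z))\le u$.
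So (G2) shows that $\rk(w)\le u$ for all $w\in\delta(z)+W$.
The condition $\rk(w)\le u$ is closed and invariant under scalar
multiplication.
It therefore holds on the vector space $W'=\Ql\,\delta(z)+W$.
Let $w\in W'$ and $j>u$.
For $t\in\Ql^\times$, the inequality $\rk(b+tw)\le u$ gives
\[
(b_1+tw_1)\wedge\dots\wedge(b_u+tw_u)\wedge w_j=0.
\]
Letting $t$ tend to $0$, we find that $w_j\in\Sigma$.

Taking $w=\delta(z)$, we get $\Lambda\subset\Sigma$.
Letting $w$ run through $W$, and recalling that $E(z)$ projects onto each
$E(x_j)$, we get $E^{e-1}\subset\Sigma$.
Since $E^{e-1}$ projects onto $U$ and $\dim\Sigma=u$, it follows that
$E^{e-1}=\Sigma$.
As $e\ge2$, the surjection $E\to V(A)$ is then bijective.
This proves Step~1.

\smallskip
\textit{Step 2. The map $f$ is induced by an element of
$\Hom_F(A,B)\otimes\Q$.}

Choose $L\subset F$ over which $A$, $B$, and $x_1,\dots,x_m$ are defined.
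Then $E$ is $G_L$-stable, so $f$ is $G_L$-linear.
By Proposition~\ref{prop-Tate}, we can write
\[
f=\psi_0+a_1\psi_1+\dots+a_s\psi_s,\qquad\psi_i\in\Hom_L(A,B)\otimes\Q,
\]
where $1,a_1,\dots,a_s\in\Ql$ are linearly independent over $\Q$.
For $(P,Q)\in\Gamma$, put
\[
\xi(P,Q)=(Q-\psi_0(P))\otimes1-\sum_{i=1}^s\psi_i(P)\otimes a_i
\ \in\ (B(F)\otimes\Q)\otimes_\Q\Ql.
\]
Any finitely many points of $\Gamma$ are defined over a finite extension $L'$
of $L$ in $F$.
For each of them, $E((P,Q))$ lies in the graph of $f$.
This means that the Kummer cocycle of $\xi(P,Q)$ vanishes on
$N_C\cap G_{L'}$.
By Lemma~\ref{lem-Kummer}~(2), these elements $\xi(P,Q)$ span a space whose
dimension is bounded independently of $L'$.
Hence all the $\xi(P,Q)$ lie in $B_0\otimes_\Q\Ql$ for some finite-dimensional
$\Q$-subspace $B_0$ of $B(F)\otimes\Q$.

Reduce modulo $B_0$.
The linear independence of $1,a_1,\dots,a_s$ shows that $\psi_i(P)\in B_0$ for
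all $i\ge1$ and all $P\in A(F)$.
By Lemma~\ref{lem-injective}~(1), we have $\psi_i=0$ for $i\ge1$.
Thus $f=\psi_0$.

\smallskip
\textit{Step 3. Conclusion.}

Write $f=\psi/n$ with $\psi\in\Hom_F(A,B)$ and $n\ge1$.
For $(P,Q)\in\Gamma$, the inclusion $\Lambda\subset E^{e-1}$ says that
$\delta(Q)=f(\delta(P))$, that is, $\delta(nQ-\psi(P))=0$.
By Lemma~\ref{lem-injective}~(2), the point $nQ-\psi(P)$ is torsion.
Therefore $\psi$ induces $n\varphi$.
\end{proof}

\begin{corollary}\label{cor-main}
In the situation of Theorem~\textup{\ref{thm-main}}, the following hold.
\begin{enumerate}[\upshape(1)]
\item If $A(F)_\tf\cong B(F)_\tf$, then $A$ and $B$ are isogenous over $F$.
\item If $A$ is non-zero and is not isogenous to a product of two non-zero
semiabelian varieties, then $A(F)_\tf$ is indecomposable of infinite rank.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An isomorphism and its inverse give mutually inverse elements of
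$\Hom_F(A,B)\otimes\Q$ and $\Hom_F(B,A)\otimes\Q$.
Clearing denominators gives an isogeny.

(2) The rank is infinite by Lemma~\ref{lem-injective}~(1).
A non-trivial decomposition of $A(F)_\tf$ would give an idempotent
$\psi/n\neq0,1$ in $\End_F(A)\otimes\Q$.
Then $A$ would be isogenous to $\psi(A)\times(n-\psi)(A)$, with both factors
non-zero.
\end{proof}

\section{Indecomposability of multiplicative groups}\label{sec-Gm}

We now take $A=B=\Gm$.

\begin{theorem}\label{thm-Gm}
Let $K$ be an infinite finitely generated field and $e\ge2$.
\begin{enumerate}[\upshape(1)]
\item For almost all $\sigma\in G_K^e$, the endomorphism ring of
$(\Ks(\sigma)^\times)_\tf$ is $\Z$.
\item If $K=\F_2(t)$, then the set of $\sigma\in G_K^e$ for which
$\Ks(\sigma)^\times$ is indecomposable has measure $1/\zeta(e)$.
\end{enumerate}
In particular, Conjecture~\textup{\ref{conj}} is false.
\end{theorem}

\begin{proof}
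Let $p\ge0$ be the characteristic of $K$.
By Proposition~\ref{prop-general}, we may assume that $\sigma$ is
$\ell$-general for every prime $\ell\neq p$.
Put $F=\Ks(\sigma)$.

(1) By Theorem~\ref{thm-main}, the ring $\End((F^\times)_\tf)$ is a subring of
$\Q$.
If it were larger than $\Z$, then some prime would be invertible in it, and
$(F^\times)_\tf$ would be divisible by that prime.
For $\ell\neq p$, Lemma~\ref{lem-injective}~(2) embeds the non-zero group
$(F^\times)_\tf$ in a $\Zl$-lattice, so it is not $\ell$-divisible.
If $p>0$, choose $a\in K\smallsetminus K^p$.
Since $F/K$ is separable, $a$ is not a $p$-th power in $F$, whereas every root
of unity in $F$ is one.
So $(F^\times)_\tf$ is not $p$-divisible either.

(2) If $F^\times$ is torsion-free, then it is indecomposable by (1), since
$\Z$ has no idempotents other than $0$ and $1$.
Otherwise, its $\ell$-primary torsion subgroup is non-trivial for some odd
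$\ell$.
This subgroup is finite by (G1), and it is pure in $F^\times$.
A finite pure subgroup is a direct summand (see~\cite{Fuchs}), so $F^\times$
is decomposable in this case.

The torsion subgroup of $F^\times$ is $(F\cap\overline{\F}_2)^\times$.
It is trivial if and only if the images of $\sigma_1,\dots,\sigma_e$
topologically generate $\Gal(\overline{\F}_2/\F_2)=\widehat{\Z}$.
These images are independent and uniformly distributed, because
$G_K\to\widehat{\Z}$ is surjective.
They generate $\widehat{\Z}$ if and only if, for every prime $q$, they are not
all divisible by $q$.
This happens with probability
\[
\prod_q(1-q^{-e})=\frac1{\zeta(e)}>0.
\]
Since $F$ contains $\F_2(t)$, each such $F$ is infinite.
\end{proof}

Finally, we show that the hypothesis $e\ge2$ cannot be dropped from
Theorems~\ref{intro-Gm} and~\ref{intro-main}.

\begin{proposition}\label{prop-e1}
Suppose that $K$ has characteristic zero.
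For almost all $\sigma\in G_K$ and every non-zero semiabelian variety $A$ over
$F=\Ks(\sigma)$, the group $A(F)_\tf$ is a $\Q$-vector space of countably
infinite dimension.
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is $\ell$-general for every $\ell$.
By (G1), the group $H_\sigma(T(A))=T(A)/(\sigma-1)T(A)$ is finite, so it is
killed by some power $\ell^c$.
For $P\in A(F)$, Lemma~\ref{lem-continuity}~(1) gives $Q\in A(F)$ with
$\ell^cP=\ell^{c+1}Q$.
Then $P-\ell Q$ is torsion.
Hence $A(F)_\tf$ is divisible by every prime.
It is countable, and it has infinite rank by Lemma~\ref{lem-injective}~(1).
\end{proof}

\end{document}
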